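\documentclass{amsart}
\title{Trialitarian Algebras Without the Cocycle Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
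\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Ruether proved that groups of type $D_4$ over a scheme are equivalent to trialitarian algebras $(L,\cE,\alpha)$. Here $\cE$ is an algebra of degree $8$ with quadratic pair over a cubic \'etale cover $L$, and $\alpha$ is an isomorphism between the Clifford algebra of $\cE$ and a conjugate of $\cE$, subject to a cocycle condition. We show that over any LG ring, in particular over any field or semilocal ring, an arbitrary $\alpha$ can be replaced by one which satisfies the cocycle condition. This fails over some Dedekind domains. Over a field of any characteristic the resulting trialitarian algebra is canonical. Consequently the pairs $(L,\cE)$ alone classify a class of groups of type $D_4$ which we call dyadic, and every other group is a twist of a dyadic one by a class of order $3$. In characteristic $2$, a group is dyadic exactly when an invariant in $H^3(F,\ZZ/3\ZZ)$ vanishes.
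\medskip

\noindent{\bf Keywords:} Triality, $D_4$, Quadratic Pairs, Clifford Algebras, Galois Descent, LG Rings
\medskip

\noindent{\em MSC 2020: Primary 20G15, Secondary 11E72, 11E88, 16H05, 20G35.}
\bigskip

\section*{Introduction}
Semisimple groups of classical type are described by algebras with involution. In type $D_4$ one such algebra over the base is not enough, because triality permutes the three representations of dimension $8$. Trialitarian algebras were introduced in \cite[\S\S43--44]{KMRT} to fill this gap over fields of characteristic different from $2$. Triality for quadratic pairs was developed in \cite{DQ} and \cite{BT}, and Ruether \cite{Rue} then extended the theory to an arbitrary base scheme $S$.

We recall his definition. Let $L\to S$ be an \'etale cover of degree $3$. Let $\Sigma$ be the complement of the diagonal in $L\times_S L$, with projections $\pi,\tau\colon \Sigma\to L$. A \emph{trialitarian algebra} $\cT=(L,\cE,\alpha)$ consists of such a cover, a quadratic triple $\cE$ of degree $8$ over $L$ (an Azumaya algebra with a quadratic pair), and an isomorphism of $\cO_L$--algebras with semi-trace
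\begin{equation}\label{eq_alpha}
\alpha\colon \Cl(\cE)\iso \pi_*\tau^*\cE .
\end{equation}
The isomorphism $\alpha$ must satisfy the identity of \cite[Definition 4.5(iii)]{Rue}, which says that over $\Sigma$ the effect of triality on $\alpha$ equals the effect of a Galois automorphism of order $3$. We call this identity the \emph{cocycle condition}. The main theorem of \cite{Rue}, Theorem C there, states that $\cT\mapsto\PGO^+_\cT$ and $\cT\mapsto\Spin_\cT$ are equivalences from trialitarian algebras to adjoint and to simply connected groups of type $D_4$.

This equivalence does not say which \emph{underlying pairs} $(L,\cE)$ occur, nor how much the group depends on $\alpha$. We take up both questions. Call $(L,\cE)$ \emph{admissible} if some isomorphism \eqref{eq_alpha} exists, with no condition imposed on it.

One more notion is needed. Let $T$ be a maximal torus of an adjoint group $G$ of type $D_4$. Since $-1$ lies in the Weyl group, the elements of $G$ which act on $T$ by inversion form a $T$--torsor $\cN_T$. Let $\nu(T)\in H^1(S,T)$ be its class. We call $T$ \emph{dyadic} if $4\nu(T)=0$. We call $G$, its simply connected cover, and its trialitarian algebra \emph{dyadic} if $G$ has a dyadic maximal torus. Over a field $12\nu(T)=0$ always holds, so $T$ is dyadic exactly when it is inverted by an element defined over an extension of degree prime to $3$.

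Our first result removes the cocycle condition over LG rings. These include all fields, all semilocal rings, and the ring of all algebraic integers. Nothing is assumed about the characteristics or sizes of the residue fields.

\begin{mainthm}\label{thm_A}
Let $S$ be the spectrum of an LG ring. The following are equivalent for a pair $(L,\cE)$.
\begin{enumerate}
\item It is admissible.
\item It underlies a trialitarian algebra.
\item It underlies a dyadic trialitarian algebra.
\end{enumerate}
\end{mainthm}

Over a field the algebra in (iii) is unique. This gives a form of Ruether's correspondence in which $\alpha$ is no longer part of the data.

\begin{mainthm}\label{thm_B}
Let $F$ be any field. Passing to the underlying pair is a bijection
\[
\{\text{dyadic adjoint $F$--groups of type $D_4$}\}/{\cong}\ \iso\ \{\text{admissible pairs over $F$}\}/{\cong},
\]
and likewise for simply connected groups. If $G$ is the dyadic adjoint group of $(L,\cE)$, then the adjoint groups with underlying pair $(L,\cE)$ are exactly the twists of $G$ by classes in $H^1(F,T)[3]$, where $T$ runs over the maximal tori of $G$.
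\end{mainthm}

The next theorem helps to recognize dyadic groups, and gives fields over which Theorem \ref{thm_B} classifies all groups of type $D_4$.

\begin{mainthm}\label{thm_C}
Let $G$ be an adjoint group of type $D_4$ over a field $F$.
\begin{enumerate}
\item If $G$ is isotropic or has a subgroup of type $4A_1$, then it is dyadic. If $G$ is dyadic, then it is isotropic over some extension of degree prime to $3$.
\item If $\operatorname{char}F=2$, then the converse of the last statement holds, and $G$ is dyadic if and only if an invariant $g_3(G)\in H^3(F,\ZZ/3\ZZ)$ vanishes.
\item Every $G$ is dyadic, hence determined by $(L,\cE)$, in each of these cases: $\operatorname{char}F=2$ and $H^3(F,\ZZ/3\ZZ)=0$; $F$ is perfect of characteristic $3$; $\operatorname{char}F\neq3$ and $\operatorname{cd}_3F\leq1$.
\end{enumerate}
\end{mainthm}

The word ``dyadic'' cannot be deleted from Theorem \ref{thm_B}, see Example \ref{ex_albert}. Theorem \ref{thm_A} shows that an admissible pair over any scheme is trialitarian Zariski locally. The global statement already fails for regular rings of dimension one.

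\begin{mainthm}\label{thm_D}
There is an admissible pair over a Dedekind domain containing $\QQ$ which underlies no trialitarian algebra.
\end{mainthm}

When $L$ is split, the existence and uniqueness of a trialitarian structure are part of the theory of trialitarian triples, see \cite[\S42]{KMRT}, \cite{DQ}, and \cite[Example 4.6]{Rue}. Our results concern connected $L$. There, the earlier classifications known to us restrict either the field, as in the work of Allison \cite{All} and Fiori \cite{Fio} over number fields and global fields, or the algebra, as in the theory of twisted compositions \cite[\S36]{KMRT}, \cite{KT}, where it is split. The closest relatives of Theorem \ref{thm_A} are the odd degree descent theorems of Rosenberg and Ware \cite{RW}, Rost \cite{Ros}, and Bayer-Fluckiger \cite{Bay}. Those rest on transfers of Witt groups. No such transfer is available here, since the Galois action exchanges the three representations. The dyadic group in Theorem \ref{thm_B} is an analogue of Petersson and Racine's reduced model of an Albert algebra \cite{PR2}.

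The existence proof places the failure of the cocycle condition inside one maximal torus, where it becomes a cohomology class killed by both $3$ and $8$. The torus is found as for the norm map of cyclic base change \cite{Kot}, with a pair of involutions replacing the generator of the Galois group. For uniqueness we join two choices by a rational curve, remove the ramification of the resulting family by Bruhat--Tits theory, and apply the theorem of Raghunathan and Ramanathan \cite{RR}. This way of comparing torsors is in the spirit of Gille \cite{Gil}.

Two natural questions are not settled here. We do not prove the converse in Theorem \ref{thm_C}(ii) in other characteristics. We also do not decide whether the groups with a given underlying pair are separated by a cohomological invariant of degree $3$.

Section \ref{sec_prelim} translates trialitarian structures into descent data and collects facts on dyadic tori. Theorem \ref{thm_A} is proved in Section \ref{sec_exist} and Theorem \ref{thm_B} in Section \ref{sec_unique}. Section \ref{sec_scope} contains the proofs of Theorems \ref{thm_C} and \ref{thm_D}.

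\section{Preliminaries}\label{sec_prelim}
\subsection{Conventions}
Cohomology of schemes is \'etale cohomology. Over a field we use the same letter for an \'etale algebra and its spectrum. We write $S_3$ for the symmetric group and put
\[
a=(2\;3),\qquad b=(1\;2),\qquad \rho=ab,\qquad\text{so that } \rho a\rho^{-1}=b .
\]

A commutative ring $R$ is an \emph{LG ring} if every polynomial in finitely many variables over $R$ which takes a nonzero value over $R/\mathfrak m$ for each maximal ideal $\mathfrak m$ takes a unit value over $R$. By \cite{EG}, finite algebras over an LG ring are LG rings, and finitely generated projective modules of constant rank over an LG ring are free.

\subsection{Pointed Groups}
For an adjoint group $H$ of type $D_4$ over a scheme $X$, let $\Ex(H)\to X$ be the \'etale cover of degree $3$ formed by the extremal nodes of its Dynkin scheme. A \emph{pointed group} is such an $H$ together with a section $s$ of $\Ex(H)$. The stabilizer of an extremal node in $\bAut(\PGO_8^+)=\PGO_8^+\rtimes S_3$ is $\PGO_8$, see \cite[\S2.1]{Rue}. Therefore $\cE\mapsto\PGO^+_\cE$, pointed by the node of the vector representation, is an equivalence from quadratic triples of degree $8$ to pointed groups.

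\begin{lem}\label{lem_pointed}
This equivalence has the following properties.
\begin{enumerate}
\item Let $\cT=(L,\cE,\alpha)$ be a trialitarian algebra and $G=\PGO^+_\cT$. Then $\cE$ corresponds to $(G_L,s)$, where $s\colon L\to\Ex(G)$ is an isomorphism.
\item Let $\cE$ correspond to $(H,s)$ over $X$, and let $D$ be the spectrum of the center of $\Cl(\cE)$. As a quadratic triple over $D$, the algebra $\Cl(\cE)$ corresponds to $(H_D,s')$, where $s'\colon D\to\Ex(H)$ is an isomorphism onto the complement of $s$.
\end{enumerate}
\end{lem}
\begin{proof}
The natural actions give homomorphisms $G_L\to\PGO^+_\cE$ and $H_D\to\PGO^+_{\Cl(\cE)}$. The assertions about them can be checked locally, so we may assume that everything is split. By \cite[Theorem A and Lemma 4.11]{Rue}, their components are then $(\Id,\theta,\theta^2)$ and $(\theta,\theta^2)$ respectively, where $\theta$ is an automorphism of $\PGO_8^+$ permuting the extremal nodes cyclically.
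\end{proof}

\subsection{Descent Data}
Regard $\Sigma$ as the scheme of orderings $x=(x_1,x_2,x_3)$ of the fibers of $L\to S$. It is an $S_3$--torsor over $S$, with $(\gamma x)_{\gamma(i)}=x_i$. The map $\pi(x)=x_1$ is the quotient by $a$, and $\tau=\pi\circ b$.

Fix a pair $(L,\cE)$. Let $(H,s)$ and $D$ be as in Lemma \ref{lem_pointed}(ii), and put $\tG=\pi^*H$. An \emph{orientation} is an isomorphism $o\colon\Sigma\to D$ over $L$, where $\Sigma$ lies over $L$ by $\pi$. It splits $\Ex(\tG)$ into three numbered \emph{sheets}, given by $s\pi$, $s'o$, and $s'oa$.

Given an orientation, let $\Gamma$ be the group of those semilinear automorphisms of the $\Sigma$--group $\tG$ which cover some $\gamma\in S_3$ and send sheet $i$ to sheet $\gamma(i)$ for every $i$. Since $\tG$ is adjoint, there is an exact sequence
\[
1\to\tG(\Sigma)\to\Gamma\to S_3 .
\]
The involution $\ta=\Id\times a$ of $\tG=H\times_L\Sigma$ belongs to $\Gamma$. By a \emph{descent datum} we mean a homomorphic section $\delta\colon S_3\to\Gamma$ with $\delta(a)=\ta$. By Galois descent it defines an adjoint group $G_\delta$ over $S$.

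\begin{lem}\label{lem_descent}
Up to isomorphism, the groups $G_\delta$, for all orientations and all descent data, are the groups $\PGO^+_\cT$ of the trialitarian algebras with underlying pair $(L,\cE)$.
\end{lem}
\begin{proof}
We have $(G_\delta)_L=H$ and $\Ex(G_\delta)=(\Sigma\times\{1,2,3\})/S_3$. Hence $s$ is an isomorphism from $L=\Sigma/\langle a\rangle$ to $\Ex(G_\delta)$. By \cite[Theorem C]{Rue} we can write $G_\delta=\PGO^+_\cT$, and Lemma \ref{lem_pointed}(i) identifies the underlying pair of $\cT$ with $(L,\cE)$.

Conversely, let $G=\PGO^+_\cT$ for $\cT=(L,\cE,\alpha)$. Lemma \ref{lem_pointed}(i) identifies $H$ with $G_L$, the cover $\Ex(H)$ with $L\times_SL$, and $s$ with the diagonal. This gives an orientation, for which $\gamma\mapsto\Id\times\gamma$ is a descent datum on $\tG=G\times_S\Sigma$.
\end{proof}

In the second situation we identify $\Gamma$ with $G(\Sigma)\rtimes S_3$. For a pair which is only admissible, we get the following weaker statement.

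\begin{lem}\label{lem_onto}
If $S$ is affine and $(L,\cE)$ is admissible, then $\Gamma\to S_3$ is surjective for some orientation.
\end{lem}
\begin{proof}
All data are defined over a finitely generated subring, and the conclusion is preserved by base change. So we may assume that $S$ is noetherian and connected. Choose an isomorphism $\alpha$ as in \eqref{eq_alpha}.

Suppose that $L$ is disconnected. Write $L=S\sqcup L_2$ and $\cE=(\cA,\cB)$. Over the component $S$, the map $\alpha$ identifies $\cB$ with $\Cl(\cA)$ viewed over its center. By Lemma \ref{lem_pointed}, $(L,\cE)$ is the underlying pair of $\PGO^+_\cA$, and Lemma \ref{lem_descent} applies.

Suppose that $L$ is connected. Then $\Sigma$ is connected, or has two components which $b$ exchanges. On centers $\alpha$ gives an orientation. By Lemma \ref{lem_pointed}(ii) it also gives an automorphism $\beta$ of $\tG$ which covers $b$ and sends sheet $2$ to sheet $1$. Over each component of $\Sigma$, it permutes the sheets either by $b$ or by the $3$--cycle which sends $2$ to $1$.

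Assume that the permutation is $b$ over some component. If there is a second component, redefine $\beta$ over it as the inverse of the restriction of $\beta$ to the first. Then $\beta\in\Gamma$.

Otherwise the permutation is the same $3$--cycle everywhere. Then $\beta^3$ covers $b$ and fixes each sheet. The automorphisms $\beta^2$ and $(\ta\beta^3)^3$ cover the identity, and they permute the sheets by a $3$--cycle and by $a$. Some product of them therefore permutes the sheets by $b$, and its composite with $\beta^3$ lies in $\Gamma$.

In both cases the image of $\Gamma$ contains $a$ and $b$.
\end{proof}

\subsection{Dyadic Tori}
\begin{lem}\label{lem_tori}
Let $S$ be the spectrum of an LG ring, let $T$ be a maximal torus of an adjoint $S$--group $G$ of type $D_4$, and let $L=\Ex(G)$.
\begin{enumerate}
\item If $L\to S$ has a section, or if the roots of $T$ contain a subsystem of type $4A_1$ defined over $S$, then $4H^1(S,T)=0$.
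\item We have $12H^1(S,T)=0$, and the kernel of $H^1(S,T)\to H^1(L,T)$ is $H^1(S,T)[3]$.
\item There is a unique $\zeta\in H^1(S,T)[3]$ such that $T$ is dyadic in the twist of $G$ by $\zeta$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Locally the roots are $\pm e_i\pm e_j$. In the first case let $\Psi=\{\pm2e_i\}$ be the set of doubled weights of the vector representation singled out by the section. In the second case let $\Psi$ be the given subsystem. Either way $\Psi$ is an \'etale cover of $S$ of degree $8$, consisting locally of four orthogonal pairs $\pm\psi$ of characters of $T$. Each $\psi^\vee=2\psi/(\psi,\psi)$ is a cocharacter of $T$, and
\[
\sum_{\psi\in\Psi}\langle\psi,x\rangle\,\psi^\vee=4x
\]
for all cocharacters $x$. So the fourth power map of $T$ factors through $R_{\Psi/S}\GG_m$, whose first cohomology is $\Pic(\Psi)=0$.

(ii): Restriction to $L$ followed by corestriction is multiplication by $3$, and $4H^1(L,T)=0$ by (i).

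(iii): For $t\in T$ and $n\in\cN_T$ we have $tnt^{-1}=t^2n$. Twisting by $\zeta$ therefore replaces $\nu(T)$ by $\nu(T)+2\zeta$. Now use (ii).
\end{proof}

\begin{lem}\label{lem_isotropic}
A dyadic adjoint group $G$ over a field $F$ is isotropic over a finite extension of degree prime to $3$.
\end{lem}
\begin{proof}
Let $T$ be a dyadic maximal torus, and let $F'$ be the fixed field of a Sylow pro-$3$ subgroup of the absolute Galois group. Then $\nu(T)$ vanishes over $F'$, so some $n\in G(F')$ inverts $T$. Geometrically $n$ is conjugate to the Chevalley involution, so it has order $2$.

If $\operatorname{char}F\neq2$, the connected centralizer of $n$ has type $4A_1$. It is isotropic, because all quaternion algebras over finite extensions of $F'$ split. If $\operatorname{char}F=2$, then $n$ is a nontrivial unipotent element, so $G$ is isotropic over the perfect closure of $F'$. In both cases $G$ is isotropic over a union of finite extensions of degree prime to $3$, hence over one of them.
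\end{proof}

\section{Existence of Trialitarian Structures}\label{sec_exist}
Let $(L,\cE)$ be an oriented pair, and let $\tb\in\Gamma$ be a conjugate of $\ta$ which lies over $b$. Put
\[
u(\tb)=(\ta\tb)^3\in\tG(\Sigma).
\]
The involutions $\ta$ and $\tb$ define a descent datum exactly when $u(\tb)=1$. We will instead make $u(\tb)$ as general as possible. Call $\tb$ \emph{regular} if $u(\tb)$ is regular semisimple in every geometric fiber.

\subsection{Regular Involutions}
Let $T$ be a maximal torus of an adjoint group $G$ of type $D_4$ over a field $k$, and let $L=\Ex(G)$. For $t\in T(\Sigma)$ we have $a\,tbt^{-1}=a(t)\rho(t)^{-1}\rho$ in $G(\Sigma)\rtimes S_3$. Taking the cube gives
\begin{equation}\label{eq_u}
u(tbt^{-1})=\prod_{\gamma\in S_3}\gamma(t)^{-\sgn\gamma}.
\end{equation}
Let $T^-$ be the quadratic twist of $T$ by the sign character, so that
\[
T^-(k)=\{t\in T(\Sigma)\mid \gamma(t)=t^{\sgn\gamma}\text{ for all }\gamma\in S_3\}.
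\]
For $t\in T^-(k)$, formula \eqref{eq_u} reads $u(tbt^{-1})=t^{-6}$. The following lemma is needed only for small residue fields.

\begin{lem}\label{lem_finite}
If $k$ is finite, then $G$ has a maximal torus $T$ such that $T^-(k)$ contains a regular element of prime order $r\geq5$.
\end{lem}
\begin{proof}
Let $q=|k|$. The actions of Frobenius on the character lattices of the maximal tori of $G$ run through a coset of the Weyl group in the automorphism group of the root system. This coset is stable under $-1$, so the action $w$ for $T^-$ can be any of its elements.

If the coset is trivial, take $w$ to permute $e_1,e_2,e_3$ cyclically. If it has order $2$, take a signed $4$--cycle, with characteristic polynomial $X^4+1$. If it has order $3$, take a twisted Coxeter element, with characteristic polynomial $X^4-X^2+1$. The order of $T^-(k)$ is then divisible by $q^2+q+1$, by $q^4+1$, or by $q^4-q^2+1$ respectively. The first number is odd, larger than $3$, and not divisible by $9$. The second is larger than $2$ and divisible by neither $3$ nor $4$. The third is larger than $1$ and prime to $6$. So each has a prime factor $r\geq5$. Choose $t\in T^-(k)$ of order $r$.

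In the first case $q$ has order $3$ modulo $r$. Up to order, the lift of $t$ of order $r$ to $\bO_8^+$ has coordinates $(z,z^q,z^{q^2},1)$ with $z$ of order $r$. No two of these are equal or mutually inverse, so $t$ is regular.

In the other cases $w$ acts irreducibly over $\QQ$. The set of roots which are trivial on $t$ is stable under $w$. If it were nonempty, it would contain four independent roots. Their Gram determinant is at most $16$, so they would span a sublattice of index at most $2$ in the root lattice. This would force $t^2=1$. Hence $t$ is regular.
\end{proof}

\begin{lem}\label{lem_regular}
Let $S=\Spec R$ with $R$ an LG ring. If $\Gamma\to S_3$ is surjective, then $\Gamma$ contains a regular involution.
\end{lem}
\begin{proof}
Conjugating $\ta$ by a lift of $\rho$ gives an involution $\tb$ over $b$. We seek $h\in\tG(\Sigma)$ such that $h\tb h^{-1}$ is regular.

\emph{A parametrization.} Write $\pi^*\cE=(A,\sigma,f)$. Since $\Sigma$ is affine, $f=\Trd(\ell\,\cdot)$ for some $\ell\in A$, which is unique modulo $\Alt(A,\sigma)$ and satisfies $\ell+\sigma(\ell)=1$, see \cite[\S1.2]{Rue}. View $\ell+\Alt(A,\sigma)$ as an affine space over $R$, and let $V$ be the open subscheme of invertible elements. For $y\in V$ put
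\[
c(y)=y\,\sigma(y)^{-1}=y(1-y)^{-1}.
\]
Then $\sigma(c(y))c(y)=1$. Also $c(y)$ commutes with $y$, so it preserves $f=\Trd(y\,\cdot)$. Thus $c$ is a Cayley map into the orthogonal group, valid in all characteristics. It is injective because $1+c(y)=(1-y)^{-1}$.

Over a field $k$ for which $(A,\sigma,f)$ is split hyperbolic, $V(k)$ contains the elements $\diag(Y,1-Y^{t})$, where $Y$ is a $4\times4$ matrix over $\Sigma_k$ with $Y$ and $1-Y$ invertible. In particular the geometric fibers of $V$ are nonempty and irreducible. So $c(y)c(y')^{-1}$ is proper, as it is for $y=y'$. We obtain a morphism
\[
\kappa\colon V\times_SV\to R_{\Sigma/S}\tG,\qquad (y,y')\mapsto c(y)c(y')^{-1}.
\]
It is dominant on every fiber, since $\Alt(A,\sigma)$ has rank $28$ over $\Sigma$.

Let $U_N\subset V^{2N}$ be the locus where the product $h$ of $N$ values of $\kappa$ makes $h\tb h^{-1}$ regular. An element $u$ is regular semisimple if and only if the coefficient of $X^4$ in $\det(X+1-\Ad u)$ is nonzero. Taking the norm from $\Sigma$ and clearing denominators, we see that $U_N$ is the locus in affine space where one polynomial $\Delta_N$ over $R$ is invertible. By the LG property it suffices to find one $N$ such that $U_N(k)\neq\emptyset$ for all $k=R/\mathfrak m$. Note that $U_N(k)\neq\emptyset$ implies $U_{N+1}(k)\neq\emptyset$.

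\emph{Large fields.} Over an $R$--field $k$ which is finite or algebraically closed, $H$ is quasi-split. It is therefore isomorphic, with its point and orientation, to $G_L$, where $G$ is the quasi-split adjoint $k$--group with $\Ex(G)=L_k$. Then $\ta=a$ and $\tb=gbg^{-1}$ in $G(\Sigma_k)\rtimes S_3$, for some $g\in G(\Sigma_k)$.

If $k$ is algebraically closed, \eqref{eq_u} shows that some $h$ makes $h\tb h^{-1}$ regular. Since $\kappa$ is dominant, $\Delta_1$ is nonzero over every residue field. So $U_1(k)\neq\emptyset$ for every residue field with more than $\deg\Delta_1$ elements.

\emph{Small fields.} Let $k$ be finite, and let $G^+\subset G(\Sigma_k)$ be the image of the points of the simply connected cover. Over each field factor of $\Sigma_k$ the group $G$ is split. There the values of $\kappa$ generate a normal subgroup of the rational points. This subgroup is nontrivial, as one sees by letting $Y$ run through the conjugates of a matrix with irreducible characteristic polynomial. So it contains the unique minimal normal subgroup, the finite simple group $\mathrm{P}\Omega_8^+$. Since we may take $y=y'$ in the other factors, the values of $\kappa$ on $k$--points generate a subgroup containing $G^+$.

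Take $T$ and $t_1\in T^-(k)$ of order $r$ as in Lemma \ref{lem_finite}. By Lang's theorem $T(\Sigma_k)$ maps onto the $2$--group $G(\Sigma_k)/G^+$. Choose $t_0\in T(\Sigma_k)$ of $2$--power order with the same image as $g$. Then $h=t_0t_1g^{-1}$ lies in $G^+$. By \eqref{eq_u}, the element $u(h\tb h^{-1})$ is the product of $t_1^{-6}$ and an element of $T(\Sigma_k)$ of $2$--power order. It has $t_1$ among its powers, so it is regular.

Hence $U_N(k)\neq\emptyset$ for $N=|G(\Sigma_k)|$. These numbers are bounded as $k$ runs over the residue fields with at most $\deg\Delta_1$ elements, so one $N$ works for all residue fields.
\end{proof}

\subsection{The Dyadic Descent Datum}
Let $\tb$ be regular. By \cite[XIII, 3.2]{SGA3}, the section $u(\tb)$ lies in a unique maximal torus $\tT$ of $\tG$. Both $\ta$ and $\tb$ invert $u(\tb)$, so they preserve $\tT$. Let $\Gamma(\tb)$ be the subgroup of $\Gamma$ generated by $\tT(\Sigma)$, $\ta$, and $\tb$. Since $S_3=\langle a,b\mid a^2,b^2,(ab)^3\rangle$, we have an extension
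\begin{equation}\label{eq_ext}
1\to\tT(\Sigma)\to\Gamma(\tb)\to S_3\to1 .
\end{equation}
The group $\Gamma(\tb)$ acts on $\tT$ through $S_3$, so $\tT$ descends to a torus $T$ over $S$. For any descent datum $\delta$ with values in $\Gamma(\tb)$, this $T$ is a maximal torus of $G_\delta$.

\begin{prop}\label{prop_key}
Let $S$ be the spectrum of an LG ring and let $\tb$ be regular. There is a descent datum $\delta\colon S_3\to\Gamma(\tb)$ such that $T$ is dyadic in $G_\delta$. It is unique up to conjugation by $\tT(\Sigma)$.
\end{prop}
\begin{proof}
Write $M=\tT(\Sigma)$ additively, and let $e\in H^2(S_3,M)$ be the class of \eqref{eq_ext}. The involution $\ta$ splits the extension over a subgroup of index $3$, so $3e=0$.

The group $\Gamma(\tb)$ acts on the torsor $\cN_{\tT}$, and $t\in M$ acts as translation by $2t$. Let $\cN'$ be the pushforward of this torsor along multiplication by $4$. Then $\Gamma(\tb)$ acts on $\cN'$, and $t$ acts as translation by $8t$. By Lemma \ref{lem_tori}(i) over $\Sigma$, the torsor $\cN'$ has a section $n$. The map $g\mapsto gn-n$ is a crossed homomorphism $\Gamma(\tb)\to M$ whose restriction to $M$ is $8\Id_M$. So the transgression of $8\Id_M$ vanishes. That transgression is $\pm8e$, and we conclude that $e=0$.

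Fix a splitting of \eqref{eq_ext}. The $M$--conjugacy classes of splittings then correspond to $H^1(S_3,M)$, and those of splittings over $\langle a\rangle$ correspond to $H^1(\langle a\rangle,M)$. Distinct conjugates of $\langle a\rangle$ meet trivially. By the double coset formula, corestriction is therefore a right inverse of
\[
\mathrm{res}\colon H^1(S_3,M)\to H^1(\langle a\rangle,M).
\]
So some splitting sends $a$ to an $M$--conjugate of $\ta$. After conjugating it we obtain a descent datum $\delta_0$.

The $M$--conjugacy classes of descent data in $\Gamma(\tb)$ are now parametrized by the kernel of $\mathrm{res}$. Inflation identifies this kernel with the kernel of $H^1(S,T)\to H^1(L,T)$, which is $H^1(S,T)[3]$ by Lemma \ref{lem_tori}(ii). The datum with parameter $\zeta$ gives the twist of $G_{\delta_0}$ by $\zeta$. By Lemma \ref{lem_tori}(iii), exactly one $\zeta$ makes $T$ dyadic.
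\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). Lemmas \ref{lem_onto} and \ref{lem_regular} give a regular involution. Proposition \ref{prop_key} gives a descent datum $\delta$ with $G_\delta$ dyadic. By Lemma \ref{lem_descent}, this proves (iii).
\end{proof}

\section{Uniqueness over a Field}\label{sec_unique}
We will apply Proposition \ref{prop_key} to a regular involution which depends on a parameter. Two preparations are needed. The first shows that the resulting family of groups is unramified, and the second provides the path of involutions.

\subsection{Good Reduction}
A semisimple group over $k((t))$ has \emph{good reduction} if it extends to a semisimple group scheme over $k[[t]]$.

\begin{lem}\label{lem_good}
Let $k$ be a field of characteristic $0$, let $K=k((t))$, and let $l$ be a cubic \'etale $k$--algebra. Let $G$ be a dyadic adjoint $K$--group with $\Ex(G)=l\otimes_kK$. If $G$ has good reduction over each factor of $l\otimes_kK$, then it has good reduction over $K$.
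\end{lem}
\begin{proof}
If $l$ is not a field, then it has a factor $k$ and there is nothing to prove. So let $l$ be a field. The group $G$ splits over the maximal unramified extension of $K$. Let $\cB$ be its building over that extension, on which the absolute Galois group $\Gal_k$ acts. The affine Dynkin diagram has a central node $c$ and four special nodes $0,1,2,3$. The type of a facet is the set of types of its vertices. For a finite extension $k'$ of $k$ we use the following facts, see \cite[1.11, 2.6, 3.5, 3.8]{Tit2} and \cite[\S5]{BrT}.
\begin{enumerate}[label={\rm(\alph*)}]
\item $G$ has good reduction over $k'((t))$ if and only if $\Gal_{k'}$ fixes a special vertex of $\cB$.
\item All maximal $\Gal_{k'}$--stable facets have the same nonempty type $I_{k'}$.
\item Let $y$ be a $\Gal_{k'}$--fixed point in a facet of type $I$. The reductive quotient $M_y$ of the special fiber of its parahoric group scheme is a $k'$--group whose Dynkin diagram is the complement of $I$. Its parabolic subgroups correspond to the stable facets whose closure contains $y$. Its $k'$--rank equals the rank of $G$ over $k'((t))$.
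\end{enumerate}

The action on the special nodes gives a homomorphism $\Gal_k\to S_4$. Its composite with $S_4\to S_3$ is the transitive action on $\Ex(G)$. If its image contained the alternating group, then $\Gal_l$ would be transitive on the special nodes, contrary to (a). So $\Gal_k$ fixes one special node, say $0$, and permutes $1,2,3$ as it permutes the embeddings of $l$. If $0\in I_k$, then the corresponding vertex of a maximal stable facet is fixed, and we are done by (a). We exclude the three other possibilities.

\emph{Case $I_k=\{c\}$.} At a fixed vertex $y$ of type $c$, the group $M_y$ is isogenous to $\SL_1(Q_0)\times R_{l/k}\SL_1(Q)$ for quaternion division algebras $Q_0$ over $k$ and $Q$ over $l$. Over $l$, the simple factor at a $\Gal_l$--fixed node comes from $Q_0\otimes_kl$ or from a conjugate of $Q$ under a $k$--automorphism of $l$. So this factor is anisotropic. By (b) and (c), $I_l$ contains no $\Gal_l$--fixed special node. This contradicts (a).

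\emph{Case $I_k=\{c,1,2,3\}$.} The factor of type $A_1$ at the node $0$ stays anisotropic over $l$, so $I_l=I_k$. Let $y$ be a special vertex fixed by $\Gal_l$. By (c), $M_y$ is an $l$--group of type $D_4$ whose anisotropic kernel is a single extremal node. There is no such Tits index \cite{Tit1}.

\emph{Case $I_k=\{1,2,3\}$.} Let $y$ be the barycenter of a maximal stable facet. The derived group of $M_y$ has diagram $\{0,c\}$ with trivial Galois action. So it is isogenous to $\SL_1(B)$ for a division algebra $B$ of degree $3$. The cocharacter space of the center of $M_y$ is the direction of the facet, on which a transitive group of permutations of $1,2,3$ fixes no nonzero vector. Hence $M_y$ is anisotropic over every extension of $k$ of degree prime to $3$.

Let $K'/K$ be a finite extension of degree prime to $3$, with ramification index $e$ and residue field $k'$. Take a special vertex as origin of an apartment containing $y$. Since $y$ is the barycenter of three special vertices, every root $\psi$ satisfies $\psi(y)\in\frac13\ZZ$. Thus $\psi(y)\in\frac1e\ZZ$ if and only if $\psi(y)\in\ZZ$. So the reductive quotient at $y$ over $K'$ has the same maximal torus and the same roots as $M_y$, and the natural map from $M_y\otimes_kk'$ to it is an isomorphism. By (c), applied over $K'$, the group $G_{K'}$ is anisotropic. As $K'$ was arbitrary, this contradicts Lemma \ref{lem_isotropic}.
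\end{proof}

\subsection{Rational Paths}
In this subsection $F$ has characteristic $0$, and $G$ is an adjoint $F$--group with underlying pair $(L,\cE)$, where $L$ is a field. Then $\Sigma$ is a field or is $L\times L$, and it is the center of $\Cl(\cE)$. We write $E$ for the central simple algebra of $\cE$.

Let $\Lambda$ be the semilocal ring of $\Aone_F$ at $0$ and $1$. Let $P\subset G(\Sigma)$ be the set of values $h(1)$, for $h\in G(\Sigma\otimes_F\Lambda)$ with $h(0)=1$. This is a normal subgroup, stable under $S_3$.

\begin{lem}\label{lem_norm}
The quotient $C=G(\Sigma)/P$ is an abelian group killed by $2$. Written additively, $(1+a)C$ lies in the image of $G(\Sigma)^a$, and $(1+b)C$ lies in the image of $G(\Sigma)^b$.
\end{lem}
\begin{proof}
The group $G(\Sigma)$ consists of the proper similitudes of $\cE_\Sigma$ modulo scalars. The kernel of the multiplier map $G(\Sigma)\to\Sigma^\times/\Sigma^{\times2}$ is the image of the proper isometries. By Zariski density, a proper isometry is a product of two Cayley transforms $(1+z)(1-z)^{-1}$ of skew-symmetric elements. Each of these is joined to $1$ by the path $(1+xz)(1-xz)^{-1}$. So $P$ contains the kernel of the multiplier map, which proves the first assertion.

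Let $g\in G(\Sigma)$ have multiplier $m$. Then $g\,a(g)$ has multiplier $N_{\Sigma/L}(m)$. As $G(\Sigma)^a=G(L)$, it suffices to find a proper similitude of $\cE$ over $L$ with this multiplier. If $\Sigma=L\times L$, take the product of the two components of $g$.

Let $\Sigma$ be a field. Scharlau's norm principle for hermitian forms \cite[\S12.B]{KMRT} says that the norm of a multiplier is a multiplier. So some similitude $g_0$ over $L$ has multiplier $N_{\Sigma/L}(m)$. If $g_0$ is improper, then by Dieudonn\'e's theorem \cite[13.38]{KMRT} the algebra $E$ is Brauer equivalent to the quaternion algebra $(\Sigma/L,N_{\Sigma/L}(m))$, which is split. In that case we multiply $g_0$ by a reflection to make it proper.

The assertion for $b$ follows by applying $\rho$.
\end{proof}

\begin{lem}\label{lem_path}
Every descent datum $\delta\colon S_3\to G(\Sigma)\rtimes S_3$ is conjugate under $G(L)$ to one with $\delta(b)=hbh^{-1}$ for some $h\in P$.
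\end{lem}
\begin{proof}
Write $\delta(\rho)=z\rho$ with $z\in G(\Sigma)$. Then $\delta(b)=\delta(\rho)a\delta(\rho)^{-1}=zbz^{-1}$. Since $\delta(\rho)^3=1$, the class $\bar z\in C$ satisfies $(1+\rho+\rho^2)\bar z=0$. Using $2C=0$, we get
\[
\bar z=(ab+ba)\bar z=(1+a)(1+b)\bar z+(1+b)(1+a)\bar z .
\]
By Lemma \ref{lem_norm}, $z=g_ahg_b$ with $g_a\in G(\Sigma)^a$, $h\in P$, and $g_b\in G(\Sigma)^b$. Conjugate $\delta$ by $g_a^{-1}$.
\end{proof}

\subsection{The Classification}
\begin{thm}\label{thm_unique}
Let $G$ and $G'$ be dyadic adjoint groups over a field $F$, with underlying pairs $(L,\cE)$ and $(L,\cE')$, where $L$ is a field. If $\cE\cong\cE'$ over $L$, then there is an isomorphism $G\iso G'$ which induces the identity on $L$.
\end{thm}
\begin{proof}
In Steps 1--3 we assume that $\operatorname{char}F=0$.

\emph{Step 1: Orientations.} Identify $\cE'$ with $\cE$. Then $G$ and $G'$ give orientations and descent data $\delta_0$ and $\delta_1$ on the same $\tG$. Suppose that the orientations differ. They then differ by $a$, because $L$ is connected. In the numbering given by $G$, the map $\delta_1(\rho)$ permutes the sheets by $a\rho a=\rho^{-1}$. Thus $\delta_1(\rho)^{-1}\delta_0(\rho)$ is an automorphism of $\tG$ over $\Sigma$ which permutes the extremal nodes cyclically.

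The Brauer classes of the three Tits algebras of $\tG$ at these nodes are therefore equal. They are killed by $2$ and have sum zero, so they vanish. In particular $\Cl(\cE)$ is split over its center. Since $[E]$ is the corestriction of $[\Cl(\cE)]$ by \cite[9.14]{KMRT}, the algebra $E$ is split. Changing the identification of $\cE'$ with $\cE$ by a reflection makes the orientations equal.

So we may take $\Gamma=G(\Sigma)\rtimes S_3$, with $\delta_0$ the standard section and $\delta_1$ a second descent datum. Any descent datum $\delta$ defines a cocycle $\gamma\mapsto\delta(\gamma)\gamma^{-1}$, hence a $G$--torsor $X_\delta$. This torsor is trivial over $L$, and it is the scheme of isomorphisms $G\to G_\delta$ which induce the identity on $L$. We must show that $X_{\delta_1}$ is trivial. By Lemma \ref{lem_path} we may assume that $\delta_1(b)=hbh^{-1}$ with $h\in P$.

\emph{Step 2: A family.} Choose dyadic maximal tori $T_0\subset G$ and $T_1\subset G'$. Rational points are dense in the tori $T_i^-$. So there are squares $t_i\in T_i^-(F)$ such that $t_i^6$ is regular. Being squares in $G(\Sigma)$, they lie in $P$. By \eqref{eq_u}, the involutions
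\[
\tb_i=t_i\,\delta_i(b)\,t_i^{-1}\qquad(i=0,1)
\]
are regular, and $\Gamma(\tb_i)=T_i(\Sigma)\rtimes\delta_i(S_3)$. Since $T_i$ is dyadic, $\delta_i$ is the descent datum which Proposition \ref{prop_key} attaches to $\tb_i$.

Both $t_0$ and $t_1h$ lie in $P$. So there is $g\in G(\Sigma\otimes\Lambda)$ with $g(0)=t_0$ and $g(1)=t_1h$. The involution $\tb=gbg^{-1}$ over $\Lambda$ specializes to $\tb_0$ and $\tb_1$ at the two closed points, so it is regular. Proposition \ref{prop_key} over $\Lambda$ gives a descent datum $\delta$ in $\Gamma(\tb)$ for which the descended torus is dyadic. These properties survive specialization. By the uniqueness in Proposition \ref{prop_key} over $F$, the fibers of the $G$--torsor $X=X_\delta$ at $0$ and $1$ are $X_{\delta_0}$ and $X_{\delta_1}$.

\emph{Step 3: The family is constant.} The torsor $X$ extends to an open subset of $\Aone_F$ containing $0$ and $1$. Let $v$ be one of the finitely many missing points, with completed local ring $O_v$ and fraction field $K_v$. Over $K_v$ the group $G_\delta$ is dyadic, and over $L\otimes_FK_v$ it is isomorphic to $G$. By Lemma \ref{lem_good} it has a semisimple model $\cG$ over $O_v$. The identification of $\Ex(G_\delta)$ with $L\otimes_FK_v$ extends to $O_v$, since $O_v$ is normal. The isomorphisms $G\to\cG$ which induce it form a $G$--torsor over $O_v$ extending $X_{K_v}$.

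Patching these local extensions, we extend $X$ to all of $\Aone_F$. In characteristic $0$, every torsor over $\Aone_F$ under a connected reductive $F$--group comes from $F$ \cite{RR}. Hence $X_{\delta_1}\cong X_{\delta_0}$, which is trivial.

\emph{Step 4: Positive characteristic.} Let $O$ be a complete discrete valuation ring with residue field $F$ and fraction field $K$ of characteristic $0$. By \cite[XXIV, 1.21]{SGA3}, $G$ and $G'$ lift to adjoint groups $\cG$ and $\cG'$ over $O$. Both $\Ex(\cG)$ and $\Ex(\cG')$ are the unique \'etale lift of $L$. By Hensel's lemma the dyadic tori lift, as do the trivializations of the torsors $4\nu$ and the isomorphism $\cE\cong\cE'$.

So the case already proved applies over $K$. It shows that the $\cG$--torsor of isomorphisms $\cG\to\cG'$ inducing the identity on the cubic cover has a $K$--point. A generically trivial torsor under a reductive group over a discrete valuation ring is trivial, by the theorem of Nisnevich and Guo \cite{Guo}. Reducing an $O$--point gives the required isomorphism.
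\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The map is surjective by Theorem \ref{thm_A}. If $L$ is a field, injectivity is Theorem \ref{thm_unique}. Otherwise $L$ has a factor $F$, and $G\cong\PGO^+_\cA$ for the corresponding component $\cA$ of $\cE$, by Lemma \ref{lem_pointed}(i). The simply connected case is equivalent to the adjoint case.

By Lemma \ref{lem_tori}(ii), a class in $H^1(F,T)[3]$ dies over $L$, so twisting by it does not change the underlying pair. Conversely, let $G'$ be any adjoint group with underlying pair $(L,\cE)$, and let $T\subset G'$ be a maximal torus. By Lemma \ref{lem_tori}(iii), the twist of $G'$ by some $\zeta\in H^1(F,T)[3]$ is dyadic. It has the same underlying pair, so it is isomorphic to $G$. Thus $T$ embeds in $G$, and $G'$ is the twist of $G$ by $-\zeta$.
\end{proof}

\section{The Scope of the Results}\label{sec_scope}
\subsection{Recognizing Dyadic Groups}
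We use the following facts on Albert algebras $J$ over a field $F$ of characteristic different from $3$, see \cite{GPR} and \cite{PR1}. The groups of type $F_4$ are the groups $\bAut(J)$. Either $J$ is a division algebra, or it is reduced, that is, an algebra of hermitian $3\times3$ matrices over an octonion algebra. The Serre--Rost invariant $g_3(J)\in H^3(F,\ZZ/3\ZZ)$ vanishes exactly in the second case. If $\bAut(J)$ is isotropic, then the norm of $J$ vanishes on a vector of nonzero weight, so $J$ is reduced.

\begin{proof}[Proof of Theorem \ref{thm_C}]
(i): The second statement is Lemma \ref{lem_isotropic}. By Lemma \ref{lem_tori}(i), $G$ is dyadic if it has a subgroup of type $4A_1$, or if $\Ex(G)$ is not a field. Suppose that $\Ex(G)$ is a field and $G$ is isotropic. Then the central node is distinguished \cite{Tit1}, so $G$ has a Levi subgroup of type $3A_1$. For a maximal torus of this subgroup, its roots and the two roots orthogonal to them form a Galois stable subsystem of type $4A_1$. So Lemma \ref{lem_tori}(i) applies again.

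(ii): We use the classical fact that in characteristic $2$ the short root subgroups of the split group of type $F_4$ generate a subgroup of type $D_4$. This subgroup is adjoint, because the short roots span the root lattice of $F_4$. Together with the normalizer of the maximal torus it generates a copy of its automorphism group, because the Weyl group of $F_4$ is the automorphism group of the root system $D_4$. Twisting therefore gives an Albert algebra $J$ and an embedding of $G$ in $\bAut(J)$ as a short root subgroup. Define $g_3(G)=g_3(J)$.

If $G$ is isotropic over an extension of degree prime to $3$, then $g_3(G)$ vanishes over that extension, hence over $F$. In view of (i), it remains to show that $g_3(G)=0$ implies that $G$ is dyadic. Groups over finite fields are isotropic, so we may assume that $F$ is infinite.

Since $J$ is reduced, the subgroup $M\subset\bAut(J)$ fixing the three diagonal idempotents is the spin group of an octonion norm. It has inner type $D_4$, and its roots are the long roots of $F_4$. Over the algebraic closure choose $g_0\in\bAut(J)$ such that $g_0Mg_0^{-1}$ contains a maximal torus of $G$. The Lie algebras of $G$ and $g_0Mg_0^{-1}$ then span that of $\bAut(J)$, and they meet in the Lie algebra of the torus. So the double coset $Gg_0M$ is open, and it contains an $F$--point $g$.

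The group $G\cap gMg^{-1}$ contains a torus of dimension $4$ over the algebraic closure, and its Lie algebra has dimension $4$. So it is smooth, and its identity component is a maximal torus $T$ defined over $F$. As $M$ has inner type, the Galois group acts on the characters of $T$ through the Weyl group of the long roots. In the usual coordinates for $F_4$, this group preserves the eight short roots $\pm e_i$. They form a subsystem of type $4A_1$ in the roots of $G$, so $T$ is dyadic by Lemma \ref{lem_tori}(i).

(iii): The first case follows from (ii). In the other two, let $T$ be any maximal torus and $F_s$ a separable closure. Cubing is surjective on $T(F_s)$, and its kernel has trivial $H^2$. So $H^1(F,T)$ is divisible by $3$. Being killed by $12$, it is killed by $4$.
\end{proof}

\begin{ex}\label{ex_albert}
Let $J$ be an Albert division algebra over a field of characteristic different from $2$ and $3$, and let $L\subset J$ be a cubic subfield. The automorphisms of $J$ fixing $L$ pointwise form a simply connected group of type $D_4$. Since $g_3(J)\neq0$, this group stays anisotropic over every extension of degree prime to $3$. By Lemma \ref{lem_isotropic} it is not dyadic. By Theorem \ref{thm_A}, its underlying pair therefore carries at least two nonisomorphic trialitarian structures.
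\end{ex}

\subsection{A Dedekind Domain}
\begin{proof}[Proof of Theorem \ref{thm_D}]
Let $Y$ be the elliptic curve $y^2+y=x^3$ over $\QQ$. The point $p=(0,0)$ has order $3$. Let $k$ be the function field of the quadratic twist of $Y$ by $-1$. It is formally real, since it embeds in $\QQ((t))$. The field $k'=k(\sqrt{-1})$ is the function field of $Y$ over $\QQ(\sqrt{-1})$. The generic point $Q\in Y(k')$ has infinite order, and its conjugate over $k$ is $-Q$.

Put $\overline L=Y_k$ and $\overline S=\overline L/\langle p\rangle$, and let $\rho$ now denote translation by $p$. Let $S=\overline S\setminus\{0\}$ and $L=\overline L\setminus\langle p\rangle$. Then $S$ is the spectrum of a Dedekind domain, and $L\to S$ is a cyclic \'etale cover of degree $3$.

\emph{An invariant torsor.} Let $\cM=\cO([Q]-[0])$ on $\overline L_{k'}$. This line bundle does not descend to $\overline S_{k'}$. Otherwise the generic point $Q$ would lift along the dual of the isogeny $Y\to Y/\langle p\rangle$, and this dual isogeny of degree $3$ would have a rational section.

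The norm of $\cM$ to $\overline L$ is trivial. So $\cM$ comes from a torsor $\cU$ over $\overline L$ under the norm one torus $U$ of $k'/k$. We normalize $\cU$ to be trivial at $0$. Since $\cM$ has degree $0$, we have $\rho^*\cM\cong\cM$. So $\varepsilon=[\rho^*\cU]-[\cU]$ lies in the kernel of $H^1(\overline L,U)\to\Pic(\overline L_{k'})$, which is $k^\times/N(k'^\times)$. This kernel is fixed by $\rho$ and killed by $2$. As $\rho^3=1$, we also have $3\varepsilon=0$. Hence $\rho^*\cU\cong\cU$, and in particular $\cU$ is trivial at all three points of $\langle p\rangle$.

\emph{The admissible pair.} Let $G_0$ be the twist of the pinned split adjoint group of type $D_4$ over $\QQ$ by the Chevalley involution along $\QQ(\sqrt{-1})$. It has inner type and negative definite Killing form. The pinned automorphism $\theta$ of order $3$ commutes with the Chevalley involution, so it acts on $G_0$. The cocharacter which assigns to each root its height gives a homomorphism $U\to G_{0,k}$ fixed by $\theta$.

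Let $H$ be the twist of $G_0$ by $\cU$ over $\overline L$, and let $s_1,s_2,s_3$ be the three sections of $\Ex(H)$. Using $\theta$ and the isomorphism $\rho^*\cU\cong\cU$, we see that all the pointed groups $(\rho^j)^*(H,s_i)$ are isomorphic. Let $\cE$ be the quadratic triple of $(H,s_1)$. By Lemma \ref{lem_pointed}(ii),
\[
\Cl(\cE)\cong\cE\times\cE\cong\rho^*\cE\times(\rho^2)^*\cE=\pi_*\tau^*\cE .
\]
So $(L,\cE|_L)$ is admissible.

\emph{It is not trialitarian.} If it were, then $H|_L$ would descend to $S$ by Lemma \ref{lem_pointed}(i). So $\mathfrak h=\Lie(H)$ would carry over $L$ a semilinear action of $\langle\rho\rangle$ preserving the Killing form. At each point of $\langle p\rangle$ the fiber of $\mathfrak h$ is $\Lie(G_0)_k$, whose Killing form is anisotropic because $k$ is formally real. The stalk of $\mathfrak h$ at such a point therefore consists of exactly those rational sections on which the Killing form has no pole there. Hence the action extends to $\overline L$.

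Over $k'$ we have $\mathfrak h=\bigoplus_{n=-5}^{5}(\cM^{\otimes n})^{\oplus m_n}$, where $m_n$ is the number of roots of height $n$ for $n\neq0$. In particular $m_4=m_5=1$. There are no nonzero maps between distinct powers of $\cM$, and each power is isomorphic to its pullback by $\rho$. So the action preserves the summands $\cM^{\otimes4}$ and $\cM^{\otimes5}$. Both descend to $\overline S_{k'}$, hence so does $\cM$. This is a contradiction.
\end{proof}

\end{document}
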